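\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\ep{\varepsilon}
\def\wh{\widehat}
\def\bbar{\overline}
\def\dd{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[An exact invariance principle for renewal processes]
{Stable manifolds and an exact almost-sure invariance principle for renewal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{renewal process, Mittag--Leffler process, almost-sure invariance principle, scaling flow, Root embedding}

\begin{abstract}
Fisher and Talet showed that a renewal process with gaps in the domain of attraction of an $\alpha$--stable law, $0<\alpha<1$, is approximated by a Mittag--Leffler process to within $o(t^\alpha)$ in log average. We prove that the average can be removed if and only if an explicit series, built from the Laplace transform of the gaps, converges. This determines when renewal paths lie in true stable manifolds of the scaling flow. The same test identifies the attainable errors above $t^\alpha$. In particular the error $o(t^\alpha(\log\log t)^{1-\alpha})$ is attained for every gap distribution, and is the best bound with that property. One joining realizes all of these bounds, and the log average theorem as well.
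\end{abstract}
\maketitle

\section{Introduction}

Let $\bbar N(t)$ count the renewals in $(0,t]$ for positive i.i.d.~gaps $(X_i)$ with distribution function $F$. We suppose throughout that $1-F$ is regularly varying of index $-\alpha$, where $0<\alpha<1$. Equivalently, for some {\em normalizing sequence} $a(n)$,
\begin{equation}\label{clt}
\frac{X_1+\dots+X_n}{a(n)}\stackrel{\text{law}}{\longrightarrow}Z(1),
\end{equation}
where $Z$ is the stable subordinator, scaled so that $\E e^{-\lambda Z(v)}=e^{-v\lambda^\alpha}$. Its inverse $\wh Z(t)=\inf\{v:Z(v)>t\}$ is the {\em Mittag--Leffler process}, whose law is invariant for the {\em scaling flow} $(\wh\tau_tf)(x)=e^{-\alpha t}f(e^tx)$. We write $\|f\|_{[0,t]}=\sup_{0\le x\le t}|f(x)|$, and call any coupling of two processes a {\em joining}.

Strengthening their almost-sure invariance principle ({\em asip}) in log density \cite{FT11}, Fisher and Talet proved in Theorem 1.1 of \cite{FT13} that for $h=a^\alpha$, with $a(\cdot)$ a smooth version of the normalizing sequence, there is a joining for which
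\begin{equation}\label{logasip}
\lim_{T\to\infty}\frac1{\log T}\int_1^T\biggl(\frac{\|h\circ\bbar N-\wh Z\|_{[0,t]}}{t^\alpha}\biggr)^p\frac{\dd t}t=0\quad\text{a.s.}
\end{equation}
holds with $p=1$. Thus $h\circ\bbar N$ lies in the Ces\`aro--average stable manifold of $\wh Z$. This allows large errors on a set of times of log density zero. One wants to know whether such times are really present, and if so how large the error there has to be.

Both questions are settled by the Laplace transform of the gaps. Set
\[
L(t)=t^\alpha\,\E\bigl(1-e^{-X_1/t}\bigr),\qquad
\delta_k=\max_{2^k\le x,y\le2^{k+1}}\log\frac{L(x)}{L(y)} .
\]
By Karamata's Tauberian theorem $L$ is slowly varying, so $\delta_k\to0$. By a {\em rate} we mean a nondecreasing function $r\ge1$ with $r(t^2)=O(r(t))$. We put $r_k=r(2^k)$. Our main result is:

\begin{theo}\label{t:main}
{\em (An exact almost-sure invariance principle for renewal processes)}
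There is a joining $\P_*$ of $\bbar N$ and $\wh Z$ with the following properties.

\smallskip\noindent
$(i)$ For every rate $r$, these conditions are equivalent:
\begin{itemize}
\item[$(a)$] for all $\beta>0$, reading terms with $\delta_k=0$ as zero,
\begin{equation}\label{test}
\sum_k\exp\bigl(-\beta\,(r_k/\delta_k)^{1/(1-\alpha)}\bigr)<\infty;
\end{equation}
\item[$(b)$] for some nondecreasing function $h$ and some joining,
\begin{equation}\label{asip}
\|h\circ\bbar N-\wh Z\|_{[0,t]}=o(t^\alpha r(t))\quad\text{a.s.};
\end{equation}
\item[$(c)$] \eqref{asip} holds under $\P_*$, for some $C^1$ increasing function $h$ with slowly varying derivative.
\end{itemize}

\noindent
$(ii)$ Under $\P_*$, \eqref{logasip} holds for all $p\ge1$ and for $h=a^\alpha$, where $a(\cdot)$ is any nondecreasing normalizing sequence.
\end{theo}

Part $(ii)$ shows that the new joining retains the conclusion of \cite{FT13}. In part $(i)$ there is no average and no exceptional set of times. For $r\equiv1$, \eqref{asip} says that $\|\wh\tau_t(h\circ\bbar N)-\wh\tau_t\wh Z\|_{[0,1]}\to0$, that is, $h\circ\bbar N$ belongs to the stable manifold $W^s(\wh Z)$ itself. We obtain:

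\begin{cor}\label{c:stable}
There are a nondecreasing $h$ and a joining with $h\circ\bbar N\in W^s(\wh Z)$ a.s.~if and only if
\[
\sum_k\exp\bigl(-\beta\,\delta_k^{-1/(1-\alpha)}\bigr)<\infty\quad\text{for all }\beta>0 .
\]
One can then take $h=a^\alpha$, where $a(\cdot)$ is $C^1$, increasing, has regularly varying derivative and satisfies \eqref{clt}. The condition holds whenever $l(x)=x^\alpha(1-F(x))$ satisfies
\begin{equation}\label{tail}
\sup_{1\le v\le2}|l(vx)/l(x)-1|=o\bigl((\log\log x)^{\alpha-1}\bigr).
\end{equation}
If $l(x)=1+(\log\log x)^{-\rho}\sin\log x$ for large $x$, with $\rho>0$, it holds exactly when $\rho>1-\alpha$.
\end{cor}

So the average is unnecessary when, for instance, $l(x)$ is a power of $\log x$, or is $\exp(\pm(\log x)^\rho)$ with $\rho<1$. Yet it cannot always be removed, even in the domain of normal attraction. With no assumption on $l$ we have:

\begin{cor}\label{c:universal}
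For every $F$ there is $h$ as in $(c)$ such that
\[
\|h\circ\bbar N-\wh Z\|_{[0,t]}=o\bigl(t^\alpha(\log\log t)^{1-\alpha}\bigr)\quad\P_*\text{--a.s.}
\]
Conversely, if a rate satisfies $\liminf r(t)/(\log\log t)^{1-\alpha}=0$, there is $F$ with $1-F(x)\sim x^{-\alpha}$ for which \eqref{asip} fails for all nondecreasing $h$ and all joinings.
\end{cor}

For unbounded $r$ we do not claim that $h^{1/\alpha}$ satisfies \eqref{clt}. Nor do we treat errors of smaller order than $o(t^\alpha)$.

These corollaries have Gaussian predecessors. Strassen \cite{St} approximated walks of finite variance to within $o(\sqrt{n\log\log n})$. Major showed that this is optimal, but that the iterated logarithm disappears after a deterministic adjustment of the variances; see \cite{Ma}. For partial sums attracted to a stable law, Stout \cite{Sto} gave almost-sure approximations under additional tail conditions, and approximations in log density are due to Berkes and Dehling \cite{BD} and to Fisher and Talet \cite{FT12}.

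As in \cite{St}, our joining comes from a Skorokhod embedding. We cut the renewal process into blocks, and embed the length of each block in a stable subordinator, so that the two paths meet at the end of every block. The embedding is that of Root \cite{Ro}, extended to Markov processes by Rost \cite{Rs}. We use a discrete-time form of its description by dynamic programming, which is given by Gassiat, Oberhauser and Zou \cite{GOZ}. Our main tasks are to design blocks which can be embedded, and to locate Root's barrier precisely.

The paper is arranged as follows. In \S\ref{s:walks} we pass to two random walks and compare their densities. Root's embedding is described in \S\ref{s:root}, and the key estimate on its barrier, Proposition \ref{p:block}, is proved in \S\ref{s:blocks}. In \S\ref{s:joining} we construct $\P_*$, and prove that $(a)$ implies $(c)$ and that $(ii)$ holds. Since $(c)$ trivially implies $(b)$, it then remains to deduce $(a)$ from $(b)$. This is done in \S\ref{s:necessity}, which ends with the proofs of the corollaries.

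\section{Two random walks}\label{s:walks}

Positive constants $c,C$ may change from line to line. Unless this is indicated, they do not depend on the parameters $\ep,\kappa,t$ introduced below. We use freely the uniform convergence theorem for regularly varying functions, and Potter's bound: if $R$ has index $\rho$ and $\gamma>0$, then $R(y)/R(x)\le C\max_\pm(y/x)^{\rho\pm\gamma}$ for large $x,y$. See \S1.5 of \cite{BGT}.

The density $g_v$ of $Z(v)$ is continuous on $\mathbb R$, is positive exactly on $(0,\infty)$, and satisfies
\begin{equation}\label{g}
g_v(x)\le Cvx^{-1-\alpha}\quad(x>0),\qquad g_v(x)\ge cvx^{-1-\alpha}\quad(x^\alpha\ge v).
\end{equation}

\subsection{A reduction}
Let $(E_i)$ be independent exponential variables of mean one, independent of the gaps. Let $(\Gamma_m)$ be the points of a unit Poisson process independent of $Z$. Put
\[
S_n=\sum_{i\le n}(X_i+E_i),\qquad W_m=Z(\Gamma_m),
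\]
and let $N(t)$ and $M(t)$ count the points of these walks in $(0,t]$. By conditional sampling, a joining of $(N,M)$ or of $(\bbar N,\wh Z)$ extends to all four processes.

\begin{lem}\label{l:reduce}
Let $h$ be nondecreasing. Almost surely, each of $\|h\circ\bbar N-\wh Z\|_{[0,t]}$ and $\|h\circ N-M\|_{[0,t]}$ is at most the other, taken at $2t$, plus $o(t^\alpha)$.
\end{lem}

\begin{proof}
Fix $\rho\in(\alpha,1)$. Since $\P(\bbar N(k)\ge j)\le F(k)^j$, Borel--Cantelli gives $\bbar N(x)\le x^\rho/2$ eventually. By the law of large numbers for $(E_i)$, for large $x$,
\[
\bbar N(x-x^\rho)\le N(x)\le\bbar N(x)\le N(x+x^\rho).
\]
By the strong Markov property, the increment of $\wh Z$ over an interval of length $z$ is stochastically at most $z^\alpha\wh Z(1)$, and $\wh Z(1)$ has all moments. Borel--Cantelli now gives $\wh Z(x+x^\rho)-\wh Z(x-x^\rho)=o(x^\alpha)$ and $\wh Z(x)=O(x^{5\alpha/4})$. Finally $|M(x)-\wh Z(x)|=O(1+\wh Z(x)^{2/3})=o(x^\alpha)$. As $h$ is monotone, the lemma follows.
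\end{proof}

It therefore suffices to prove Theorem \ref{t:main} for $N$ and $M$. The steps of the two walks have Laplace transforms
\[
\varphi(z)=e^{-\Phi(z)}=\frac{\E e^{-zX_1}}{1+z},\qquad
\varphi_0(z)=e^{-\Phi_0(z)}=\frac1{1+z^\alpha}.
\]
The function $\Lambda(x)=\Phi(1/x)/\Phi_0(1/x)$ equals $L(x)(1+O(x^{-c}))$. Replacing $L$ by $\Lambda$ changes $\delta_k$ by $O(2^{-ck})$. This does not affect $(a)$, since the terms with $\delta_k=O(1/k)$ are always summable. In the proof of the theorem, $\delta_k$ is computed from $\Lambda$.

Let $q_n$ and $p_m$ be the densities of $S_n$ and $W_m$. {\em All statements in the rest of this section also hold with the two walks interchanged.} A power of $|\varphi(i\xi)|$ is integrable, so Gnedenko's local limit theorem (\cite{IL}, \S4.3) gives
\begin{equation}\label{llt}
\sup_z|xq_n(xz)-g_v(z)|\to0\quad\text{if }x\to\infty,\ n\Phi(1/x)\to v\in(0,\infty).
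\end{equation}
For $\Re z>0$ we have $|1-\varphi(\lambda z)|\le C(1+|z|)(1-\varphi(\lambda))$. Hence by Vitali's theorem
\begin{equation}\label{vitali}
\Phi(\lambda z)/\Phi(\lambda)\to z^\alpha\quad(\lambda\downarrow0),
\end{equation}
locally uniformly in $\Re z>0$, together with all derivatives. In particular $\lambda\Phi'(\lambda)\sim\alpha\Phi(\lambda)$. When $x/n$ is large the equation $n\Phi'(\lambda)=x$ has a unique solution, the {\em saddle point} of $q_n$ at $x$. We also record Chernoff's bound $\P(S_n\le x)\le e^{\lambda x-n\Phi(\lambda)}$.

\subsection{Two lemmas}
In both statements $\lambda$ is sufficiently small, $I=n\Phi(\lambda)$ is sufficiently large, and $x=n\Phi'(\lambda)$. The first is a standard kind of saddle point estimate.

\begin{lem}\label{l:saddle}
For all $y$ we have $q_n(y)\le C\lambda I^{-1/2}e^{\lambda y-I}$. The reverse inequality holds, with a constant $c$, if $|y-x|\le1/\lambda$. Consequently
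\begin{gather}
\P(S_n\le y)\le CI^{-1/2}e^{\lambda y-I},\qquad \P(S_n\le x)\ge cI^{-1/2}e^{\lambda x-I},\label{prob}\\
\sup_{y\le2x/3}q_n(y)\le Ce^{-cI}q_n(x).\label{steep}
\end{gather}
\end{lem}

Write $\osc_A(\lambda)$ for the oscillation of $\log\Lambda$ on $[1/(A\lambda),A/\lambda]$. It tends to zero with $\lambda$.

\begin{lem}\label{l:compare}
There is $C_0$ such that $p_m(x)\le q_n(x)$ whenever $m\Phi_0(\lambda)=(1+\theta)I$ with
\[
C_0\bigl(\osc_2(\lambda)+I^{-2/\alpha}\bigr)\le\theta\le1 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:saddle}]
By Fourier inversion,
\[
q_n(y)=\frac\lambda{2\pi}e^{\lambda y-I}\,T(y),\qquad
T(y)=\int_{\mathbb R}\Bigl(\frac{\varphi(\lambda+i\lambda v)}{\varphi(\lambda)}\Bigr)^ne^{i\lambda yv}\dd v .
\]
For independent steps $Y,Y'$,
\[
\varphi(\lambda)^2-|\varphi(\lambda+i\xi)|^2=\E\bigl(e^{-\lambda(Y+Y')}(1-\cos\xi(Y-Y'))\bigr).
\]
Put $z=1/\max(\lambda,|\xi|)$ and restrict to $z/2<Y\le z$, $Y'\le z/4$. For $|\xi|$ below a small constant $\xi_0$, this gives the lower bound $c(\xi z)^2\Phi(1/z)$. So for $\lambda|v|\le\xi_0$ the integrand has modulus at most $\exp(-cI\min(v^2,|v|^{\alpha/2}))$.

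For both walks $|\varphi(\lambda+i\xi)|^{-2}\ge1+\min(\xi^2,|\xi|^{2\alpha})$. Also $\varphi(\lambda)\to1$ and $n\ge I\lambda^{-\alpha/2}$. The range $\lambda|v|>\xi_0$ thus contributes at most $C\lambda^{-1}e^{-cn}\le Ce^{-I}$. Therefore $|T|\le CI^{-1/2}$, and for fixed $v_0>0$ the range $|v|>v_0$ contributes $O(e^{-cI})$.

For $|v|\le v_0$ the integrand is $e^{i\lambda yv-I\psi(1+iv)}$, where $\psi(z)=\Phi(\lambda z)/\Phi(\lambda)-1$. By \eqref{vitali} the exponent is
\[
i\lambda(y-x)v-\tfrac12\bigl(\alpha(1-\alpha)+o(1)\bigr)Iv^2+O(I|v|^3).
\]
Rescale $v$ by $\sqrt I$. Dominated convergence gives $\sqrt I\,T(y)\to\sqrt{2\pi/(\alpha(1-\alpha))}$ as $\lambda\to0$ and $I\to\infty$, uniformly for $|y-x|\le1/\lambda$. This proves the density bounds. Integrating them gives \eqref{prob}, and \eqref{steep} follows since $\lambda x\ge cI$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:compare}]
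Define $T_0$ and $\psi_0$ for $W_m$ in the same way, using the same $\lambda$. Then $p_m(x)/q_n(x)=e^{-\theta I}T_0(x)/T(x)$. Put $\omega=\osc_2(\lambda)$.

On the disc $|z-1|\le1/2$ the function $\psi-\psi_0$ is analytic and uniformly bounded. It vanishes at $1$, and is $O(\omega)$ on the real diameter. Choose $v_0$ so that, in either half-disc, the diameter has harmonic measure at least $1-\alpha/4$ from all points with $|z-1|\le v_0$. The two-constants theorem and Schwarz's lemma give $|\psi(z)-\psi_0(z)|\le C|z-1|\omega^{1-\alpha/4}$ for such $z$. Hence
\[
|T_0(x)-T(x)|\le C(\theta+\omega^{1-\alpha/4})\int I|v|e^{-cIv^2}\dd v+Ce^{-cI}
\le C(\theta+\omega^{1-\alpha/4}+e^{-cI}).
\]
Now $T(x)\ge cI^{-1/2}$, and $\omega^{1-\alpha/4}I^{-1/2}\le\omega+I^{-2/\alpha}$ by Young's inequality. Thus
\[
\frac{p_m(x)}{q_n(x)}\le\exp\bigl(-\theta I+C\theta\sqrt I+CI(\omega+I^{-2/\alpha})\bigr),
\]
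which is at most one when $I$ and $C_0$ are large.
\end{proof}

\section{Root's embedding and its barrier}\label{s:root}

Let $p_0$ be the unit mass at $0$. The advantage of the walk $W$ is that its Green measure is explicit:
\[
G=\sum_{m\ge0}p_m=p_0+u,\qquad u(x)=\int_0^\infty g_v(x)\dd v=\frac{x^{\alpha-1}}{\Gamma(\alpha)}\quad(x>0).
\]
Densities are extended by zero to the negative axis. Note that $p_1*G=G-p_0$, and $G([0,x])\le3x^\alpha$ for $x\ge1$.

Given a bounded probability density $\mu$ on $(0,\infty)$, set
\[
w_1=u-\mu-\mu*u,\qquad w_0=p_0+w_1=(p_0-\mu)*G .
\]
Then $w_1=p_1*w_0-\mu$. When $w_1\ge0$ we define
\[
w_{j+1}=(p_1*w_j-\mu)^+,\qquad b(x)=\inf\{j\ge1:w_j(x)=0\},
\]
and call $b$ the {\em barrier}. Part $(i)$ below is the embedding of \cite{Ro,Rs,GOZ}, proved in the form we need.

\begin{prop}\label{p:root}
Suppose $w_1\ge0$. Then $w_j$ is nonincreasing in $j$, $w_j\le p_j*w_0$, and:

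\noindent$(i)$ There is a randomized stopping time $\tau\ge1$ such that $W_\tau$ has density $\mu$ and a.s.
\begin{equation}\label{stop}
\tau\ge b(W_\tau)-1,\qquad j\le b(W_{j-1})\quad(2\le j\le\tau).
\end{equation}

\noindent$(ii)$ For $1\le j\le m$,
\[
w_j\ge\sum_{j\le i<m}p_i+(p_m-\mu)*G,\qquad w_m\le(p_m-\mu)^+*G .
\]

\noindent$(iii)$ If $w_j\le D$ on $(0,x]$, $\mu\ge\mu_0>0$ on $[3x/4,x]$, and $D/\mu_0\le x^\alpha/16$, then $b(x)\le j+1+2D/\mu_0$.
\end{prop}

\begin{proof}
Put $a_j=w_j-w_{j+1}$, so that $a_0=p_0$. By induction $0\le a_j\le p_1*a_{j-1}$, with equality on the right wherever $w_{j+1}>0$. Clearly $w_j\le p_j*w_0$, and so $w_j\to0$ a.e.

If the walk has not yet stopped and is at $x$ at time $j\ge1$, let it continue with probability $a_j(x)/(p_1*a_{j-1})(x)$. Then $\P(\tau>j,W_j\in\cdot)$ has density $a_j$. The stopped position has density $\sum_{j\ge1}(p_1*a_{j-1}-a_j)=p_1*w_0-w_1=\mu$; in particular $\tau<\infty$. At time $j$ the walk stops if $w_j=0$ and continues if $w_{j+1}>0$. This gives \eqref{stop}.

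For $(ii)$, induction gives $w_j\ge(p_j-\mu)*G$, which is the first inequality. With $\phi=(p_m-\mu)^+$, induction also gives $w_j\le\sum_{j\le i<m}p_i+\phi*G$ for $0\le j\le m$, the step using $p_m-\mu-\phi\le0$. Take $j=m$.

For $(iii)$, let $\psi(y)=2(1-e^{-4(x-y)/x})$ for all real $y\le x$. Then $\psi(x)=0$, $\psi\ge1$ to the left of $3x/4$, and
\[
\E\psi(y-W_1)-\psi(y)\le2(1-\varphi_0(4/x))\le8x^{-\alpha}.
\]
We claim that $w_{j+i}\le D\psi+(D-i\mu_0/2)^+$ on $(0,x]$. This is clear for $i=0$, and for $y\le3x/4$. On $[3x/4,x]$ it follows by induction, since $8Dx^{-\alpha}-\mu\le-\mu_0/2$ there. Now evaluate at $x$.
\end{proof}

\section{Blocks of the renewal process}\label{s:blocks}

A sum of a fixed number of gaps may have too light or too irregular a tail to be embedded. We therefore let the walk go on after any large displacement.

Fix a small $\ep>0$ and a large $t$. Put
\[
\bar x=\max(x,t),\qquad n(x)=\lceil\ep/\Phi(1/\bar x)\rceil,\qquad\chi(z)=\min(1,(z-1)^+).
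\]
A {\em run} from $x$ consists of the next $n(x)$ steps of $S$. If its displacement is $\xi$, another run follows with probability $\chi(\xi/\bar x)$. The first run starts at $0$, and all the runs together form the {\em block} with parameters $(\ep,t)$. By \eqref{llt}, each run is the last with probability bounded below. So the block has a finite number $\sigma$ of steps. Let $\mu$ be the density of its {\em length} $\Delta=S_\sigma$.

Every run but the first starts beyond $t$, and beyond twice the previous starting point. Summing a geometric series,
\begin{equation}\label{Scount}
\#\{1\le i\le\sigma:S_i\le y\}\le C\ep/\Phi(1/y)\qquad(y\ge t).
\end{equation}
Write $n=n(0)$. On $\{\Delta\le t\}$ we have $\sigma=n$, and $\mu=q_n$ on $(0,t]$.

\begin{prop}\label{p:block}
There are constants $A,C$ such that for every $\kappa\in(0,1)$ one can find $\ep=\ep(\kappa)\le\kappa$ and $t_0(\kappa)$ as follows. For $t\ge t_0(\kappa)$ we have $w_1\ge0$ and
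\begin{equation}\label{right}
b(y)\le\kappa y^\alpha\qquad(y\ge t).
\end{equation}
Moreover, if $t/\log t\le x\le t$ and $n\Phi'(\lambda)=x$, then
\begin{equation}\label{left}
|b(x)-n\Lambda(1/\lambda)|\le Cn\Lambda(1/\lambda)\osc_A(\lambda)+\kappa t^{\alpha-1}x .
\end{equation}
\end{prop}

The last term of \eqref{left} is proportional to $x$. It can thus be summed over any number of blocks which fit into an interval of length $t$.

\subsection{Blocks can be embedded}

\begin{lem}\label{l:embed}
Let $\ep$ be below a sufficiently small constant, and let $\zeta\in(0,1/2)$. For $t$ large, $w_1\ge0$, and for each $y\ge t$ there is $B>0$ with
\[
\mu\ge cBy^{-1-\alpha}\text{ on }[3y/4,y],\qquad w_1\le C_\zeta\,\ep B/y\text{ on }[\zeta y,y],\qquad w_0([0,y])\le CB .
\]
\end{lem}

\begin{proof}
Let $f$ be the mean counting measure of the starting points of the runs, including the atom at $0$. For $z>0$,
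\begin{equation}\label{runs}
\begin{aligned}
f(z)&=\int f(\mathrm dx)\,q_{n(x)}(z-x)\,\chi\bigl((z-x)/\bar x\bigr),\\
\mu(z)&=\int f(\mathrm dx)\,q_{n(x)}(z-x)\,(1-\chi)\bigl((z-x)/\bar x\bigr).
\end{aligned}
\end{equation}
In particular $\mu$ is bounded. Adding the two lines and taking Laplace transforms,
\begin{equation}\label{laplace}
\int(1-e^{-\lambda z})\mu(z)\dd z=\int f(\mathrm dx)\,e^{-\lambda x}\bigl(1-e^{-n(x)\Phi(\lambda)}\bigr).
\end{equation}
Set $H(\mathrm dx)=n(x)f(\mathrm dx)$, $H(y)=H([0,y])$, and $B=y^\alpha\Phi(1/y)H(y)$.

A run can start in $(y,2y]$ only if $2y>t$. Its predecessor then starts in $[0,y]$ and has displacement above $y/2$. Since $\P(S_j>z)\le2j\Phi(1/z)$ and $\Phi$ is concave,
\begin{equation}\label{doubling}
H(2y)-H(y)\le2n(2y)\Phi(2/y)H(y)\le16\ep H(y)\qquad(y>0).
\end{equation}

\smallskip\noindent{\em Step 1: rescaling.}
We argue by compactness. Take any sequence of pairs with $t\to\infty$ and $y\ge t$, and define
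\begin{gather*}
H^y(\cdot)=H(y\,\cdot)/H(y),\qquad f^y(\cdot)=y^\alpha f(y\,\cdot)/B\qquad\text{(measures)},\\
\mu^y(z)=y^{1+\alpha}\mu(yz)/B,\qquad w^y(z)=yw_1(yz)/B\qquad\text{(functions)}.
\end{gather*}
By \eqref{doubling}, $H^y([0,z])\le2\max(1,z)$ and $H^y([0,1/16])\ge1/2$. Along a subsequence, $t/y\to\theta\in[0,1]$ and $H^y\to H^\infty$ vaguely on $[0,\infty)$. The limit obeys the same bounds and is carried by $\{0\}\cup[\theta,\infty)$.

Put $x_\theta=\max(x,\theta)$. Then $n(yx)\Phi(1/y)\to v(x)\equiv\ep x_\theta^\alpha$, uniformly on bounded sets. Let $\pi_x=g_{v(x)}/v(x)$; if $v(x)=0$, let $\pi_x$ be the L\'evy density of $Z$. With the convention $\chi(z/0)=1$, we claim that on $(0,\infty)$ the limits of $f^y$ and $\mu^y$ are
\begin{align*}
f^\infty(z)&=\int H^\infty(\mathrm dx)\,\pi_x(z-x)\,\chi\bigl((z-x)/x_\theta\bigr),\\
\mu^\infty(z)&=\int H^\infty(\mathrm dx)\,\pi_x(z-x)\,(1-\chi)\bigl((z-x)/x_\theta\bigr),
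\end{align*}
the first convergence being vague and the second locally uniform.

In the formula \eqref{runs} for $\mu(z)$ only points with $\bar x\ge z/3$ contribute, so the second claim follows from \eqref{llt}. For the first, suppose $j\Phi(1/y)\to v(x)$. Then $\P(S_j/y\in\cdot)/(j\Phi(1/y))\to\pi_x$ vaguely on $(0,\infty)$. This follows from \eqref{llt} if $v(x)>0$. If $v(x)=0$ it follows from the continuity theorem, because the tails of these measures have Laplace transforms tending to $\lambda^{\alpha-1}$. So after integration against a continuous function of compact support in $(0,\infty)$, the kernels in \eqref{runs} converge along every convergent sequence of rescaled starting points. This proves the first claim. It also shows that $H^\infty(\mathrm dz)=v(z)f^\infty(z)\dd z$ on $(0,\infty)$.

\smallskip\noindent{\em Step 2: bounds on $f^\infty$ and $\mu^\infty$.}
Only $x<z/2$ contributes to $f^\infty(z)$, so \eqref{g} gives $f^\infty\le C_\zeta$ on $[\zeta/4,2]$. Keeping only $x\le1/16$, \eqref{g} also gives
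\begin{equation}\label{flower}
f^\infty(z)\ge c\,\chi(z/\theta)\qquad(1/4\le z\le1).
\end{equation}
Let $z\in[3/4,1]$. If $z\le7\theta/4$, then $H^\infty(\{0\})\ge1/2$, and this atom gives $\mu^\infty(z)\ge c$. Otherwise $x\ge5\theta/4$ and $f^\infty(x)\ge c$ for all $x\in[5z/7,z]$, whence
\[
\mu^\infty(z)\ge c\int_{5z/7}^zg_{\ep x^\alpha}(z-x)\dd x=c\int_0^{2/5}\frac{g_\ep(\xi)}{1+\xi}\dd\xi\ge c\,\P(Z(1)\le2/5).
\]
Thus $\mu^\infty\ge c$ on $[3/4,1]$.

\smallskip\noindent{\em Step 3: the limit of $w^y$.}
By \eqref{laplace},
\begin{equation}\label{limlap}
\int(1-e^{-\lambda z})\mu^y(z)\dd z\to\lambda^\alpha\int H^\infty(\mathrm dx)\,e^{-\lambda x}\int_0^1e^{-\xi v(x)\lambda^\alpha}\dd\xi .
\end{equation}
In particular $\int\min(z,1)\mu^y(z)\dd z$ stays bounded. Now
\[
w^y(x)=-y^{-\alpha}\mu^y(x)+\int_0^\infty\bigl(u(x)-u(x-z)\bigr)\mu^y(z)\dd z .
\]
On an interval $[x_1,x_2]\subset(0,\infty)$ the first term tends to zero, while the second is uniformly bounded and equicontinuous. Indeed, for $z\le x_1/2$ the kernel and its $x$--derivative are $O(z)$. The remaining range gives a bounded multiple of $u(x)$, minus the convolution of the locally integrable $u$ with a uniformly bounded function. Along a further subsequence, then, $w^y$ converges locally uniformly to a continuous function $w^\infty$.

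The function $w_0([0,yx])/B$ is a primitive of $w^y$. It is nonnegative, since $w_0([0,\cdot])$ is the convolution of $G$ with the tail of $\mu$. Its Laplace transform is $\lambda^{-1}(y^{-\alpha}+\lambda^{-\alpha})$ times the left side of \eqref{limlap}. The continuity theorem therefore shows that $w^\infty$ agrees a.e.~with
\[
\psi(z)=\int_{\{v(x)>0\}}\frac{H^\infty(\mathrm dx)}{v(x)}\int_0^{v(x)}g_\xi(z-x)\dd\xi .
\]
Let $z\in[\zeta/2,2]$. By \eqref{g} and $v(x)\le2\ep$, the range $x\le z/2$ contributes at most $C_\zeta\ep$. The rest contributes at most
\[
\int_{z/2}^zf^\infty(x)\int_0^{2\ep}g_\xi(z-x)\dd\xi\dd x\le C_\zeta\ep .
\]
Hence $w^\infty\le C_\zeta\ep$ on $[\zeta,1]$.

By Fatou's lemma $\psi$ is lower semicontinuous, so $w^\infty\ge\psi$ everywhere. If $\theta>0$, the atom of $H^\infty$ at $0$ is nonzero by \eqref{doubling}, and so $w^\infty>0$ on $(0,\infty)$. If $\theta=0$, then \eqref{flower} gives $w^\infty(1)>0$.

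\smallskip\noindent{\em Step 4: conclusion.}
The sequence was arbitrary. So for large $t$ the first two bounds of the lemma hold for all $y\ge t$, and $w_1>0$ on $[\zeta't,\infty)$ for any fixed $\zeta'>0$. Choose $\zeta'<1$ with $g_\ep\le\alpha/4$ on $[0,\zeta']$. By \eqref{llt}, on $(0,\zeta't]$ we have $\mu\le\alpha/(2t)$, and hence $\mu*u\le u/2$ and $\mu\le u/2$. Thus $w_1\ge0$ everywhere. Finally, by \eqref{laplace} and \eqref{doubling},
\[
w_0([0,y])\le e\int e^{-x/y}w_0(\mathrm dx)\le e(1+y^\alpha)\Phi(1/y)\int e^{-x/y}H(\mathrm dx)\le CB .\qedhere
\]
\end{proof}

\subsection{The proof of \eqref{right}}
Let $\kappa'$ be a small constant multiple of $\kappa$. Choose first $\zeta$ with $g_{\kappa'}\le\kappa'$ on $[0,\zeta]$, and then a small $\ep\le\kappa$ with $C_\zeta\ep\le\kappa'$. Put $j=\lceil\kappa'y^\alpha\rceil$. On $(0,\zeta y]$, Lemma \ref{l:embed} and \eqref{llt} give
\[
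w_j\le p_j*w_0\le CB\sup_{[0,\zeta y]}p_j\le C\kappa'B/y .
\]
On $[\zeta y,y]$ the same bound follows from $w_j\le w_1$. Proposition \ref{p:root}$(iii)$, with $\mu_0=cBy^{-1-\alpha}$, yields $b(y)\le C\kappa'y^\alpha\le\kappa y^\alpha$. \qed

\subsection{The proof of \eqref{left}}
Now $\ep$ is fixed. Put $I=n\Phi(\lambda)$ and $\bar m=n\Lambda(1/\lambda)=I/\Phi_0(\lambda)$. Since $x\ge t/\log t$, we have $\lambda\to0$ uniformly as $t\to\infty$. Also
\[
\lambda x\asymp I,\qquad\bar m\asymp x\lambda^{1-\alpha}\asymp I^{1-\alpha}x^\alpha .
\]

Suppose first that $x\le x_0t$. Taking $x_0=x_0(\kappa)$ small makes $\lambda t$ as large as we please, and with it $I\ge c\ep(\lambda t)^{\alpha/2}$. Let $y\in[x/2,x]$ and $3\bar m/4\le i\le5\bar m/4$. By \eqref{vitali}, the saddle points of $q_n$ and $p_i$ at $y$ are within a constant factor of $\lambda$. Let $A$ be twice that factor, and put $\theta=C_1(\osc_A(\lambda)+I^{-2/\alpha})$ with $C_1$ a large constant. We may assume $\theta\le1/10$. Set $m_+=\lceil(1+\theta)\bar m\rceil$ and $m_-=\lfloor(1-\theta)\bar m\rfloor$.

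At any of these saddle points $\lambda'$, the ratio $i\Phi_0(\lambda')/(n\Phi(\lambda'))$ is within a factor $e^{\osc_A(\lambda)}$ of $i/\bar m$. Applying Lemma \ref{l:compare} in both directions, we get
\[
p_{m_+}\le\mu\le p_i\quad\text{on }[x/2,x],\qquad\text{for }3\bar m/4\le i\le m_- .
\]
By Proposition \ref{p:root}$(ii)$ and \eqref{steep}, on $(0,x]$,
\[
w_{m_+}\le3x^\alpha\sup_{(0,x/2]}p_{m_+}\le Cx^\alpha e^{-cI}\inf_{[3x/4,x]}\mu .
\]
So part $(iii)$ of that proposition gives $b(x)\le m_++1+Cx^\alpha e^{-cI}$. In the other direction, for $3\bar m/4\le j\le m_-$,
\[
w_j(x)\ge(m_--j)\mu(x)-3x^\alpha\sup_{(0,x/2]}\mu\ge\bigl(m_--j-Cx^\alpha e^{-cI}\bigr)\mu(x),
\]
so that $b(x)\ge m_--1-Cx^\alpha e^{-cI}$. Altogether,
\[
|b(x)-\bar m|\le C\bar m\osc_A(\lambda)+C\bar mI^{-2/\alpha}+2 .
\]
Here $\bar mI^{-2/\alpha}\le C_\ep(\lambda t)^{-\alpha}t^{\alpha-1}x$. This gives \eqref{left} once $x_0$ is small and $t$ is large.

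It remains to treat $x_0t\le x\le t$, where $\bar m\sim\ep t^\alpha$ uniformly. Let $m=\lceil\ep t^\alpha\rceil$. By \eqref{llt}, $|p_m-\mu|=o(1/t)$ on $(0,t]$. Also, on $[3x_0t/4,t]$, both $\mu$ and the $p_i$ with $m/2\le i\le m$ are at least $c_\kappa/t$. Parts $(ii)$ and $(iii)$ of Proposition \ref{p:root} give $b(x)=m+o(t^\alpha)$ uniformly. This completes the proof of Proposition \ref{p:block}. \qed

\section{Construction of the joining and proof of the {\em asip}}\label{s:joining}

\subsection{The joining}
Fix a sequence $s_k^0\ge1$ which tends to infinity so slowly that
\[
|s^0_{k+1}-s^0_k|\le1,\qquad s_k^0=O(\log k),\qquad\delta_k(s_k^0)^{1-\alpha}\to0 .
\]
Next let $\kappa_k\to0$ so slowly that $\ep(\kappa_k)(s_k^0)^{\alpha/2}\to\infty$, and that $\kappa_k\ge1/k$ and $2^k\ge t_0(\kappa_k)$ for all $k\ge k_0$.

A {\em paired block of level $k$} is obtained from the block with parameters $(\ep(\kappa_k),2^k)$ as follows. Sample its length $\Delta$. Then sample $(S,\sigma)$ given $S_\sigma=\Delta$, and $(W,\tau)$ given $W_\tau=\Delta$, with $\tau$ from Proposition \ref{p:root}. We keep the whole of both walks, although only their first $\sigma$ and $\tau$ steps belong to the block.

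Take independent stacks of i.i.d.~paired blocks, one stack for each $k\ge k_0$. Start two paths at $0$. When their common position lies in $[2^k,2^{k+1})$, append the next unused paired block of level $k$; below $2^{k_0}$ use level $k_0$. Each path is a concatenation of fresh walks run up to randomized stopping times. By the strong Markov property the two paths have the laws of $S$ and $W$. This defines $\P_*$.

Write $N_k(x)$ and $M_k(x)$ for the contributions of the blocks of level $k$ to $N(x)$ and $M(x)$. Some levels may be skipped. If level $k\le K$ is used, let $k^+$ be the smaller of $K$ and the next level used. For fixed $K$, the map $k\mapsto k^+$ is at most two-to-one.

\subsection{The error from one level}
Call $(s_k)$ {\em admissible} if $s_k\ge s_k^0$, $|s_{k+1}-s_k|\le1$ and $s_k=O(\log k)$. Given such a sequence, put $\gamma=\alpha(1-\alpha)/8$ and
\begin{gather*}
\lambda_k=s_k2^{-k},\qquad\ell_k=\Lambda(1/\lambda_k),\qquad k_*=k-\log_2s_k,\\
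d_k=\sum_{j\ge0}\delta_j2^{-\gamma|j-k_*|},\qquad\eta_k=\kappa_k+d_ks_k^{1-\alpha}.
\end{gather*}
For small $\lambda$ let $\varrho=\max(\lambda/\lambda_k,\lambda_k/\lambda)$. Summing dyadic oscillations, both $|\log(\Lambda(1/\lambda)/\ell_k)|$ and $\osc_A(\lambda)$ are at most $Cd_k\varrho^\gamma$. With Potter's bound this gives
\begin{equation}\label{flat}
\Bigl|\Bigl(\frac{\Lambda(1/\lambda)}{\ell_k}\Bigr)^{\pm1}-1\Bigr|+\frac{\Lambda(1/\lambda)}{\ell_k}\osc_A(\lambda)\le Cd_k\varrho^{2\gamma}.
\end{equation}
For $\lambda=\lambda_K$ we have $\varrho\le4^{|K-k|}$, and for $\lambda=2^{-k}$ we have $\varrho=s_k$. Thus
\begin{equation}\label{ell}
|\ell_K/\ell_k-1|\le Cd_k2^{\alpha|K-k|/2},\qquad|\ell_k/\Lambda(2^k)-1|\le C\eta_k .
\end{equation}

\begin{lem}\label{l:level}
For large $k$ there are independent events $\mathcal G_k$ with $\P_*(\mathcal G_k^c)\le3e^{-s_k}$ such that on $\mathcal G_k$, if level $k$ is used, then for all $K\ge k$
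\[
\sup_{x<2^{K+1}}|M_k(x)-\ell_KN_k(x)|\le C(\eta_k+\kappa_k\eta_K)\,2^{\alpha(K+k^+)/2}.
\]
\end{lem}

\begin{proof}
Put $t=2^k$, and drop the index $k$ from $s,d,\eta,\kappa$. Let
\[
m=n\ell_k,\qquad I=n\Phi(\lambda_k)=m\Phi_0(\lambda_k),\qquad x_*=n\Phi'(\lambda_k).
\]
The choice of $\kappa_k$ and the concavity of $\Phi$ give $1\le I\le2s$ and $cI\le\lambda_kx_*\le I$. Also $m/x_*\asymp s^{1-\alpha}t^{\alpha-1}$.

If $n\Phi'(\lambda)=x$, Potter's bound for $\Phi'$ gives $\varrho^{(1-\alpha)/2}\le C\max(x/x_*,x_*/x)$. From \eqref{left} and \eqref{flat} we deduce
\begin{equation}\label{barrier}
|b(x)-m|+1\le C\eta t^{\alpha-1}x+Cdm(x_*/x)^\alpha\qquad(t/\log t\le x\le t).
\end{equation}

For a paired block let $V=\min(S_n,W_{\lceil m\rceil})$. Apply Chernoff's bound to both walks at $\lambda=\lambda_kv^{1+\alpha}$. For $v$ above a constant $v_0$, Potter's bound shows that $n\Phi(\lambda)$ and $m\Phi_0(\lambda)$ are at least $2Iv^\alpha$. Hence
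\[
\P(V\le x_*/v)\le2e^{-Iv^\alpha}\qquad(v_0\le v\le x_*t^{-1}\log t).
\]
In particular $\P(V<t/\log t)\le2\exp(-c(s^{-1}\log t)^\alpha)\le e^{-2s}$. Moreover the variable $Y=I(x_*/V)^\alpha\mathbf 1_{V\ge t/\log t}$ satisfies $\P(Y>Iv_0^\alpha+z)\le2e^{-z}$, so that $\E e^{Y/2}\le e^{CI}$.

Put $J=\lceil2s/I\rceil$; then $J\le JI\le4s$. Let $\mathcal G_k$ be the event that, among the first $J$ blocks of the stack,
\begin{itemize}
\item the values of $S_n$ have sum greater than $t$;
\item every $V$ is at least $t/\log t$;
\item the values of $Y$ have sum at most $C_2s$.
\end{itemize}
For $C_2$ large, each requirement fails with probability at most $e^{-s}$; for the first, use Chernoff's bound at $\lambda_k$. These events depend on different stacks, and so are independent. On $\mathcal G_k$ at most $J$ blocks of level $k$ are used. Since $m/I\asymp(t/s)^\alpha$,
\begin{equation}\label{sums}
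Jm+\sum_{i\le J}m(x_*/V_i)^\alpha\le Cs^{1-\alpha}t^\alpha .
\end{equation}

Call a used block {\em inner} if it is not the last of its level. The inner blocks have total length less than $t$, so each has $\sigma=n$ and $V\le\Delta\le t$. Moreover, either $\tau\le\lceil m\rceil$ or $V\le W_{\tau-1}\le\Delta$. So \eqref{stop} and \eqref{barrier} give
\[
|\tau-\ell_k\sigma|\le C\eta t^{\alpha-1}\Delta+Cdm(x_*/V)^\alpha .
\]
Summing, and using \eqref{sums} and \eqref{ell},
\[
\sum_{\rm inner}|\tau-\ell_K\sigma|\le C\eta t^\alpha+|\ell_K/\ell_k-1|\,Jm\le C\eta\,2^{\alpha(K+k)/2}.
\]

Besides complete inner blocks, at most one block contributes to $M_k(x)$ and $N_k(x)$. It does so through points within $y=2^{k^++1}$ of its start. By \eqref{ell} we have $m\le C\eta t^\alpha$. By \eqref{stop}, \eqref{right}, \eqref{barrier} and \eqref{sums}, the contribution of this block to $M_k(x)$ is therefore at most
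\[
\max\bigl(\lceil m\rceil,\sup_{[V,y]}b\bigr)\le C\eta y^\alpha .
\]
By \eqref{Scount}, \eqref{ell} and Potter's bound, its contribution to $\ell_KN_k(x)$ is at most
\[
C\kappa\,\ell_K/\Phi(1/y)\le C\kappa(1+\eta_K)\,2^{\alpha(K+k^+)/2}.
\]
Adding the three estimates proves the lemma.
\end{proof}

\subsection{Proving that $(a)$ implies $(c)$}\label{ss:suff}
Put $z_k=(r_k/\delta_k)^{1/(1-\alpha)}$. By $(a)$ there are positive $\beta_k\to0$ with $\sum e^{-\beta_kz_k}<\infty$. Define
\[
s_k=\max\Bigl(s_k^0,\ \inf_{j\ge0}\bigl(\min(\beta_jz_j,2\log(j+2))+|k-j|\bigr)\Bigr).
\]
This sequence is admissible, $\sum e^{-s_k}<\infty$, and $\delta_ks_k^{1-\alpha}=o(r_k)$. The ratios $s_k/s_j$ and $r_j/r_k$ are at most $C(1+|j-k_*|)^C$. Dominated convergence in the sum defining $d_k$ thus gives
\begin{equation}\label{eta}
\eta_k=o(r_k).
\end{equation}

Almost surely all but finitely many $\mathcal G_k$ occur. Any fixed level contributes only $O(1+\ell_K)=o(2^{\alpha K})$. Also $(\eta_k+\kappa_k\eta_K)/r_K\to0$ as $k\to\infty$, uniformly in $K\ge k$. Summing Lemma \ref{l:level} over the levels used, we obtain
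\begin{equation}\label{linear}
\sup_{x<2^{K+1}}|M(x)-\ell_KN(x)|=o(r_K2^{\alpha K})\quad\text{a.s.}
\end{equation}

It remains to replace the factors $\ell_K$ by a single function. Put $\nu_k=s_k/\Phi(\lambda_k)$. Then $\nu_{k+1}/\nu_k\to2^\alpha$, $\ell_{k+1}/\ell_k\to1$, and $\nu_k\ell_k\sim s_k^{1-\alpha}2^{\alpha k}$. Let $h(0)=0$, and let $h'$ be positive and continuous, interpolating linearly the values $h'(\nu_k)=\ell_k$ for large $k$. Then $h'$ is slowly varying.

Chernoff's bound at $\lambda_K$ gives $\P(N(2^{K+1})>3\nu_K)\le e^{-s_K}$, so eventually $N(2^{K+1})\le3\nu_K$. For $j\le3\nu_K$, by \eqref{ell},
\begin{align*}
|h(j)-\ell_Kj|&\le C(1+\ell_K)+C\sum_{k_0\le k\le K+C}\nu_k|\ell_k-\ell_K|\\
&\le C(1+\ell_K)+C\sum_{k_0\le k\le K+C}\eta_k2^{\alpha(K+k)/2}=o(r_K2^{\alpha K}).
\end{align*}
With \eqref{linear} and Lemma \ref{l:reduce}, this proves $(c)$. \qed

\subsection{The log average: proof of part $(ii)$}
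Put $U_k=N(2^k)\Phi(2^{-k})+M(2^k)2^{-\alpha k}$. We first show that for all $p\ge1$,
\begin{equation}\label{cesaro}
\limsup_{K\to\infty}\frac1K\sum_{k\le K}U_k^p<\infty\quad\text{a.s.}
\end{equation}
Chernoff's bound gives $\P(N(t)\Phi(1/t)\ge v)\le e^{1-v}$. Hence $\xi_k=(N(2^k)-N(2^{k-1}))\Phi(2^{-k})$ has uniformly bounded conditional moments, given the walk up to its first passage above $2^{k-1}$. By the strong law for martingale differences, the Ces\`aro means of $\xi_k^p$ are bounded. Since
\[
N(2^k)\Phi(2^{-k})\le o(1)+C\sum_{i\le k}2^{-\alpha(k-i)/2}\xi_i,
\]
Jensen's inequality gives the bound for $N$. The proof for $M$ is the same.

Now take $s_k=s_k^0$. As in \eqref{eta}, $\eta_k\to0$. The $\mathcal G_k$ are independent and their probabilities tend to one, so a.s.~they fail only on a set of density zero. Let
\[
D_K=2^{-\alpha K}\sup_{x<2^{K+1}}|M(x)-\ell_KN(x)|\le CU_{K+1}.
\]
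Fix $R$. For $K$ outside a set of density zero, Lemma \ref{l:level} shows that the levels in $[K-R,K]$ contribute $o(1)$ to $D_K$. Among the lower levels only one block reaches $2^{K-R}$, and its level $k$ tends to infinity with $K$. Its points beyond $2^{K-R+1}$ are at distance more than $2^k$ from its start. By \eqref{stop}, \eqref{right} and \eqref{Scount}, these points also contribute $o(1)$. So for such $K$,
\[
D_K\le o(1)+C2^{-\alpha R}U_{K-R+1}.
\]
The remaining $K$ are negligible in Ces\`aro mean, by \eqref{cesaro} and Cauchy--Schwarz; this use of higher moments follows \S2.3 of \cite{FT13}. Letting $R\to\infty$, we see that the Ces\`aro means of $D_K^p$ tend to zero.

Finally, $h=a^\alpha$ is regularly varying of index one, and $h(\lceil1/\Phi(1/t)\rceil)\sim t^\alpha$. Also $\ell_K\sim2^{\alpha K}\Phi(2^{-K})$ by \eqref{ell}. Uniform convergence and Potter's bound give
\[
2^{-\alpha K}\max_{j\le N(2^{K+1})}|h(j)-\ell_Kj|\le o(1)(1+U_{K+1}^2).
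\]
Another use of \eqref{cesaro}, followed by Lemma \ref{l:reduce}, proves \eqref{logasip}. \qed

\section{Necessity of the series test, and the corollaries}\label{s:necessity}

\subsection{Proving that $(b)$ implies $(a)$}
Suppose that $(b)$ holds but \eqref{test} diverges for some $\beta$. In this section we put $s_k=\frac\beta4(r_k/\delta_k)^{1/(1-\alpha)}$. Then $s_k\to\infty$ and $\sum e^{-4s_k}=\infty$. We may keep only large indices with $s_k\le k$, as the others contribute a finite sum.

Go through these indices in order of increasing $s_k$. Discard $k$ if some index $j$ already kept has $|k-j|<s_k$. In that case $e^{-4s_k}\le e^{-3s_j}e^{-|k-j|}$. So the indices kept satisfy
\begin{equation}\label{thin}
\sum e^{-3s_k}=\infty,\qquad|k-j|\ge\max(s_j,s_k)\quad(j\ne k).
\end{equation}

For each of them let $n=\lceil s_k/\Phi(2^{-k})\rceil$. Let $\Lambda_-$ and $\Lambda_+=e^{\delta_k}\Lambda_-$ be the extreme values of $\Lambda$ on $[2^k,2^{k+1}]$. We define events $E_k,E_k'$ according to two cases.

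If $h(n)\ge n\Lambda_-e^{\delta_k/2}$, let $1/\lambda$ be a point where $\Lambda_-$ is attained, and set
\begin{gather*}
m=\lceil n\Lambda_-e^{\delta_k/4}\rceil,\qquad I=n\Phi(\lambda),\qquad t=n\Phi'(\lambda),\\
E_k=\{S_n\le t\},\qquad E_k'=\{W_m\le t\}.
\end{gather*}
Otherwise $h(n)<n\Lambda_+e^{-\delta_k/2}$. Let $1/\lambda$ be a point where $\Lambda_+$ is attained, and set
\begin{gather*}
m=\lfloor n\Lambda_+e^{-\delta_k/4}\rfloor,\qquad I=m\Phi_0(\lambda),\qquad t=m\Phi_0'(\lambda),\\
E_k=\{W_m\le t\},\qquad E_k'=\{S_n\le t\}.
\end{gather*}
In both cases $s_k/3\le I\le2s_k$, $t\asymp s_k2^k$, and $m\asymp s_k^{1-\alpha}t^\alpha$. Since $t\le4^k$,
\[
|h(n)-m|\ge c\delta_km-1\ge c\,t^\alpha r(t).
\]

In the first case $E_k$ gives $h(N(t))\ge h(n)$, so for large $k$ condition $(b)$ forces $M(t)\ge m$. In the second case $E_k$ gives $M(t)\ge m$, which forces $h(N(t))>h(n)$ and so $N(t)>n$. Thus
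\begin{equation}\label{implies}
\P(E_k\setminus E_k'\text{ infinitely often})=0 .
\end{equation}
On the other hand, \eqref{prob} gives $\P(E_k)\ge cI^{-1/2}e^{\lambda t-I}\ge e^{-3s_k}$. Chernoff's bound at the same $\lambda$ gives $\P(E_k')\le\exp(\lambda t-Ie^{\delta_k/4})$. As $\delta_kI\ge cs_k^\alpha$, it follows that $\P(E_k')/\P(E_k)\to0$. By \eqref{thin} we can pass to a set of indices, all in the same case, on which
\[
\sum\P(E_k)=\infty,\qquad\sum\P(E_k')<\infty .
\]

Suppose this is the first case; the second is symmetric. We attach indices to $n,\lambda,t$. For $j<k$, \eqref{thin} gives $n_j\Phi(\lambda_k)\le Cs_j2^{-\alpha s_j/2}\le1$. By independence of increments and \eqref{prob},
\[
\P(E_j\cap E_k)\le\P(E_j)\,\P(S_{n_k-n_j}\le t_k)\le C\,\P(E_j)\P(E_k).
\]
The Kochen--Stone lemma \cite{KS} states that events satisfying such a bound, with divergent sum of probabilities, occur infinitely often with positive probability. But a.s.~only finitely many $E_k'$ occur. This contradicts \eqref{implies}, and finishes the proof of Theorem \ref{t:main}. \qed

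\subsection{Proofs of Corollaries \ref{c:stable} and \ref{c:universal}}
We return to $\delta_k$ as defined from $L$. Integration by parts gives
\begin{equation}\label{Ll}
L(t)=\int_0^\infty e^{-v}v^{-\alpha}\,l(vt)\dd v,
\end{equation}
and the range $v<t^{-1/2}$ contributes $O(t^{-c})$.

Let $\omega$ be positive, nonincreasing and $C^1$, with $\omega(x)\to0$ and $x\omega'(x)/\omega(x)\to0$. Then $x^{-\alpha}(1+\omega(x)\sin\log x)$ is eventually decreasing, so it equals $1-F(x)$ for some $F$ and all large $x$. By \eqref{Ll} and dominated convergence,
\[
L(t)=\Gamma(1-\alpha)+\omega(t)\bigl(\Im(t^i\,\Gamma(1-\alpha+i))+o(1)\bigr).
\]
Since $\Gamma(1-\alpha+i)\ne0$, this distribution has
\begin{equation}\label{example}
\delta_k\asymp\omega(2^k).
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:stable}]
The equivalence is Theorem \ref{t:main}$(i)$ with $r\equiv1$. Take $h$ as in $(c)$; then $a=h^{1/\alpha}$ has the stated regularity. As $h(\bbar N(t))/t^\alpha$ converges in law to $\wh Z(1)$,
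\[
\P(X_1+\dots+X_n\le xa(n))=\P\bigl(h(\bbar N(xa(n)))\ge a(n)^\alpha\bigr)\to\P(\wh Z(1)\ge x^{-\alpha}).
\]
The limit equals $\P(Z(1)\le x)$, which gives \eqref{clt}.

Assume \eqref{tail}. Summing dyadic oscillations and using Potter's bound, we have, uniformly for $v\ge t^{-1/2}$,
\[
|l(vt)/l(t)-1|\le o\bigl((\log\log t)^{\alpha-1}\bigr)\max(v,1/v)^{(1-\alpha)/2}.
\]
By \eqref{Ll}, $L(t)=\Gamma(1-\alpha)l(t)\bigl(1+o((\log\log t)^{\alpha-1})\bigr)$. Hence $\delta_k=o((\log k)^{\alpha-1})$, and the series converges for all $\beta$.

For the last assertion, \eqref{example} reduces the test to $\sum\exp(-\beta(\log k)^{\rho/(1-\alpha)})$. This is finite for all $\beta$ exactly when $\rho>1-\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:universal}]
If $r(t)=(\log\log t)^{1-\alpha}$ for large $t$, then \eqref{test} holds simply because $\delta_k\to0$.

For the converse, take $k_i\to\infty$ with $r_{k_i}/(\log k_i)^{1-\alpha}\to0$. Let $\omega$ decrease so slowly that $\omega(2^{k_i})$ is at least this ratio for all large $i$. By \eqref{example} and monotonicity, $r_k/\delta_k\le C(\log k_i)^{1-\alpha}$ for $k_i/2\le k\le k_i$. These terms contribute at least $\frac12k_i^{1-C\beta}$ to \eqref{test}, which therefore diverges for small $\beta$. By Theorem \ref{t:main}, $(b)$ fails.
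\end{proof}

\end{document}
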